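\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\Z{{\mathbb Z}}
\def\x{{\bf x}}
\def\N{{\mathcal N}}
\newcommand{\LP}{{\mathcal L}^{+}_{\N}}

\title[Positivity by Gaussian elimination]{Positivity for graph Laurent phenomenon algebras by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Pylyavskyy attached a Laurent phenomenon algebra to each directed graph and conjectured that its cluster variables expand positively in every cluster. Glew proved this using identities for path polynomials, and Glew and Pylyavskyy gave a second proof based on cycle popping. We give a short proof of the full theorem by elementary linear algebra. It is an induction in which each step eliminates one unknown from a linear system.
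\end{abstract}

\maketitle

\section{Introduction}

In a cluster algebra~\cite{FZ}, the generators come in overlapping sets, the \emph{clusters}, and one moves between clusters by exchanging a single generator through a binomial relation. Lam and Pylyavskyy~\cite{LP1} allowed more general polynomials in place of the binomials. In the resulting \emph{Laurent phenomenon (LP) algebras}, each cluster variable still has a Laurent expansion in each cluster.

In~\cite{LP2} they determined the clusters of an LP algebra $\A_\Gamma$ built from a directed graph $\Gamma$, and made the following prediction~\cite[Conjecture~7.1(2)]{LP2}.

\begin{conjecture}\label{conj}
Let $\Gamma$ be a directed graph with no loops and no multiple edges. Then the Laurent expansion of any cluster variable of $\A_\Gamma$ in any cluster has no negative coefficient.
\end{conjecture}

Cases in which $\Gamma$ is a tree were settled in~\cite{BCKZ,BCKZ2}, and the whole conjecture is now a theorem of Glew~\cite{G}. His proof starts from three identities for path polynomials in~\cite{LP2}, derives an iterated path identity and a $YY$-identity by two inductions, and then treats three classes of variables in turn. In the second proof, by Glew and Pylyavskyy~\cite{GP}, the iterated path identity is replaced by a product rule obtained from cycle popping and heaps. That rule also gives positive multiplication of cluster monomials, a separate question that we do not address.

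Here we prove Conjecture~\ref{conj} without any of these identities. The cluster variables are principal minors of a matrix $M$ and entries of the solution of a system $MX=A$. Given a cluster, one can order the vertices so that the first $r$ leading principal minors and the last $n-r$ entries of $X$ are monomials in it; we take this observation from~\cite{G}. We then eliminate the first unknown, which leaves a smaller system of the same kind. Every principal minor of $M$ is, up to the pivot, either a principal minor of the smaller system or such a minor with a border added, and a Laplace expansion shows that the border preserves positivity. After $r$ eliminations, positivity is evident from the matrix-tree theorem.

The argument is modelled on a classical fact: if a real matrix has nonpositive off-diagonal entries and positive leading principal minors, then all its principal minors are positive~\cite{HS,GR,FP}. Elimination is a standard tool in that theory. Under the name of star--mesh transformation, it also yields subtraction-free formulas for spanning trees~\cite{FGK}. Our additional concern is that we may divide only by monomials. The order of the pivots is therefore fixed, and minors that avoid a pivot need their own formula, namely~\eqref{eq:without} below.

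Section~\ref{sec:nested} recalls the nested sets that index the clusters, and Section~\ref{sec:graph} writes the cluster variables as determinants. The only results we quote without proof are Lemma~\ref{lem:activation} and Theorem~\ref{thm:clusters}, which describe the clusters and come from~\cite{LP2}. Section~\ref{sec:elim} contains the elimination argument, and Section~\ref{sec:pos} applies it to $\A_\Gamma$.

\section{Nested sets}\label{sec:nested}

Throughout, $\Gamma$ is as in Conjecture~\ref{conj} and has vertex set $[n]=\{1,\ldots,n\}$. We call a nonempty set of vertices \emph{strongly connected} when the subgraph it induces is. The \emph{components} of a set $S\subseteq[n]$ are its maximal strongly connected subsets.

\begin{definition}
A family $\N$ of strongly connected sets is \emph{nested} if any two members are disjoint or comparable under inclusion, and every subfamily of pairwise disjoint members is the set of components of its union. The union $N$ of all members is the \emph{support}. We call $\N$ \emph{maximal} if it lies in no larger nested family with the same support.
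\end{definition}

\begin{lemma}[{\cite[Lemma~3.4]{LP2}}]\label{lem:activation}
The support of a maximal nested family $\N$ has an ordering $(i_1,\ldots,i_r)$ such that $\N=\{I_1,\ldots,I_r\}$, where $I_a$ is the component of $\{i_1,\ldots,i_a\}$ that contains $i_a$.
\end{lemma}

Such an ordering is an \emph{activation sequence} for $\N$. By relabelling the vertices we can always take it to be $(1,\ldots,r)$.

\section{Graph LP algebras}\label{sec:graph}

Let $A_1,\ldots,A_n,X_1,\ldots,X_n$ be indeterminates. The algebra $\A_\Gamma$ is the normalised LP algebra over $\Z[A_1,\ldots,A_n]$ generated by the seed with variables $X_i$ and exchange polynomials $F_i=A_i+\sum_{i\to j}X_j$. To list its cluster variables, put $w_{ii}=A_i/X_i$, and for $j\ne i$ put $w_{ij}=X_j/X_i$ if $i\to j$ is an edge and $w_{ij}=0$ otherwise. For $S\subseteq[n]$, call a map $f:S\to[n]$ \emph{acyclic} if it has no cycle of length two or more, and set
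\begin{equation}\label{eq:Y}
 Y_S=\sum_{f\text{ acyclic}}\ \prod_{i\in S}w_{i,f(i)},
 \qquad Y_\varnothing=1.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{LP2}}]\label{thm:clusters}
The cluster variables of $\A_\Gamma$ are the $X_i$ and the $Y_I$ with $I$ strongly connected. There is one cluster for each maximal nested family $\N$. If $\N$ has support $N$, this cluster is
$\x_\N=\{Y_I:I\in\N\}\cup\{X_i:i\notin N\}$.
\end{theorem}

For a square matrix $M$, we write $M_S$ for the submatrix with rows and columns in $S$, and we use the same notation for subvectors. The empty determinant is $1$. The next lemma is a form of the directed matrix-tree theorem~\cite{Ch}; see also \cite[Proposition~4.5]{LP2} and~\cite[Section~2]{GP}. We include the standard proof.

\begin{lemma}\label{lem:tree}
Let $M=(m_{ij})$ be any $n\times n$ matrix over a field, let $X$ be a column with nonzero entries, and let $A=MX$. Then $\det M_S$ is given by the sum in~\eqref{eq:Y}, with the weights
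\[
 w_{ii}=A_i/X_i,\qquad w_{ij}=-m_{ij}X_j/X_i\quad(j\ne i).
\]
\end{lemma}

\begin{proof}
Let $e_i$ for $i\in S$ be the standard row vectors, and put $e_j=0$ for $j\notin S$. Since $m_{ii}=\sum_{j\in[n]}w_{ij}$, the matrix $(m_{ij}X_j/X_i)_{i,j\in S}$, which is conjugate to $M_S$, has $i$th row
$w_{ii}e_i+\sum_{j\ne i}w_{ij}(e_i-e_j)$.
Expand its determinant by multilinearity, choosing the term with weight $w_{i,f(i)}$ in row $i$. If $f$ has a cycle of length two or more, the chosen vectors $e_i-e_{f(i)}$ along it sum to zero. Otherwise the chosen vectors form a unitriangular matrix for a suitable ordering of $S$.
\end{proof}

Let $M^\Gamma$ be the matrix with diagonal entries $F_i/X_i$, with $-1$ in position $(i,j)$ for each edge $i\to j$, and with zeros elsewhere. Write $X$ and $A$ for the columns $(X_i)$ and $(A_i)$. The definition of $F_i$ and Lemma~\ref{lem:tree} give
\begin{equation}\label{eq:system}
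 M^\Gamma X=A,\qquad Y_S=\det M^\Gamma_S\quad(S\subseteq[n]).
\end{equation}

Only the following property of clusters will be needed. It appears as~\cite[Lemma~3.3]{G}, and we reprove it.

\begin{lemma}\label{lem:leading}
If $(1,\ldots,r)$ is an activation sequence for $\N$, then each of $Y_{[1]},\ldots,Y_{[r]}$ is a product of elements of $\x_\N$.
\end{lemma}

\begin{proof}
Let $a\le r$. Ordering the components of $[a]$ so that all edges between them point forwards makes $M^\Gamma_{[a]}$ block triangular. Hence $Y_{[a]}$ is the product of the $Y_J$ over these components $J$. If $b=\max J$, then $J\subseteq[b]\subseteq[a]$, so $J$ is also the component of $[b]$ containing $b$. Thus $J=I_b\in\N$.
\end{proof}

\section{Bordering and elimination}\label{sec:elim}

This section makes no reference to the graph. Fix a \emph{semiring} $K$ in a field, that is, a subset that contains $0$ and $1$ and is closed under sums and products. A \emph{unit} is a nonzero $z\in K$ with $z^{-1}\in K$. We call a square matrix a \emph{$Z$-matrix} if the negatives of its off-diagonal entries lie in $K$. Nothing is assumed about its diagonal.

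\begin{lemma}[Bordering]\label{lem:border}
Let $C$ be a $Z$-matrix whose principal minors all lie in $K$. If the scalar $p$ and all entries of the row $u$ and the column $v$ lie in $K$, then
\[
 \det\begin{pmatrix}p&-u\\ v&C\end{pmatrix}\in K.
\]
\end{lemma}

\begin{proof}
We use induction on the size of $C$; for empty $C$ the determinant is $p$. Expansion along the top row gives
\[
 \det\begin{pmatrix}p&-u\\ v&C\end{pmatrix}
 =p\det C+\sum_j u_j\det C^{(j)},
\]
where $C^{(j)}$ is $C$ with its $j$th column replaced by $v$. Move row $j$ and column $j$ of $C^{(j)}$ to the front, which does not change the determinant. Writing $T$ for the set of indices other than $j$, we obtain
\[
 \det C^{(j)}=\det\begin{pmatrix}v_j&(C_{jk})_{k\in T}\\ v_T&C_T\end{pmatrix}.
\]
The entries $-C_{jk}$ for $k\in T$ lie in $K$, so this is a determinant of the same type with the smaller matrix $C_T$. It lies in $K$ by induction.
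\end{proof}

\begin{remark}
Unwinding this recursion gives the classical expansion of cofactors as sums over paths~\cite{MODW}, which is also the form of the path polynomials of~\cite{LP2}. We have no need of the explicit expansion.
\end{remark}

We shall also use Schur's formula. For a scalar $p\ne0$, a row $u$, a column $y$ and a square matrix $D$, clearing the top row by column operations gives
\begin{equation}\label{eq:schur}
 \det\begin{pmatrix}p&-u\\ y&D\end{pmatrix}=p\det(D+p^{-1}yu).
\end{equation}

\begin{proposition}[Elimination]\label{prop:elim}
Let $M$ be an $n\times n$ $Z$-matrix and let $X$ be a column such that $A=MX$ has entries in $K$. Suppose that, for some $0\le r\le n$, the elements
\[
 \det M_{[1]},\ \ldots,\ \det M_{[r]},\quad X_{r+1},\ \ldots,\ X_n
\]
are units of $K$. Then all principal minors of $M$ and all entries of $X$ lie in $K$.
\end{proposition}

\begin{proof}
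We use induction on $r$, for all $n$ at once. If $r=0$, then every $X_i$ is a unit, so all the weights in Lemma~\ref{lem:tree} lie in $K$ and the claim follows. For $r\ge1$, write
\[
 M=\begin{pmatrix}p&-u\\ -v&B\end{pmatrix},\qquad
 X=\begin{pmatrix}X_1\\ X'\end{pmatrix},\qquad
 A=\begin{pmatrix}A_1\\ A'\end{pmatrix},\qquad
 C=B-p^{-1}vu.
\]
Here $p=\det M_{[1]}$ is a unit, and $u$ and $v$ have entries in $K$. We index $B$ and $C$ by $\{2,\ldots,n\}$. For $S\subseteq\{2,\ldots,n\}$, apply~\eqref{eq:schur} first with $(y,D)=(-v_S,B_S)$ and then with $(y,D)=(v_S,C_S)$. Since $B_S=M_S$, the results are
\begin{align}
 \det M_{\{1\}\cup S}&=p\det C_S,\label{eq:with}\\
 \det M_S&=p^{-1}\det\begin{pmatrix}p&-u_S\\ v_S&C_S\end{pmatrix}.\label{eq:without}
\end{align}

\medskip
\noindent\emph{Step 1: the smaller system.}
The matrix $C$ is a $Z$-matrix, because $-C_{ij}=-B_{ij}+p^{-1}v_iu_j$. Solving the first equation of $MX=A$ for $X_1$ and substituting in the others gives
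\begin{equation}\label{eq:reduced}
 X_1=p^{-1}(A_1+uX'),\qquad CX'=A'+p^{-1}A_1v.
\end{equation}
In particular, $CX'$ has entries in $K$. By~\eqref{eq:with}, the first $r-1$ leading principal minors of $C$ are the units $p^{-1}\det M_{[a]}$ for $2\le a\le r$. The entries of $X'$ after the first $r-1$ are the units $X_{r+1},\ldots,X_n$. The induction hypothesis therefore applies to $C$ and $X'$, so the principal minors of $C$ and the entries of $X'$ lie in $K$.

\medskip
\noindent\emph{Step 2: the original system.}
Now $X_1\in K$ by~\eqref{eq:reduced}. The principal minors of $M$ that contain the index $1$ lie in $K$ by~\eqref{eq:with}. Those that avoid it lie in $K$ by~\eqref{eq:without} and Lemma~\ref{lem:border} applied to $C_S$.
\end{proof}

\section{Laurent positivity}\label{sec:pos}

It remains to choose the semiring. For a maximal nested family $\N$ with support $N$, let
\[
 \LP=\Z_{\ge0}[A_1,\ldots,A_n]\bigl[z^{\pm1}:z\in\x_\N\bigr].
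\]
Its elements are the rational functions that have a Laurent expansion in $\x_\N$ with nonnegative coefficients. Every product of elements of $\x_\N$ is a unit of $\LP$.

\begin{theorem}[{Laurent positivity, \cite[Theorem~5.1]{G}}]\label{thm:main}
For each maximal nested family $\N$, the semiring $\LP$ contains $X_1,\ldots,X_n$ and all the $Y_S$ with $S\subseteq[n]$.
\end{theorem}

\begin{proof}
Relabel the vertices so that $(1,\ldots,r)$ is an activation sequence for $\N$, and take $K=\LP$. The off-diagonal entries of $M^\Gamma$ are $0$ or $-1$, so it is a $Z$-matrix, and $M^\Gamma X=A$ has entries in $K$. The leading minors $Y_{[1]},\ldots,Y_{[r]}$ are units by Lemma~\ref{lem:leading}. The entries $X_{r+1},\ldots,X_n$ are units because they belong to $\x_\N$. By Proposition~\ref{prop:elim}, every $X_i$ and every $Y_S=\det M^\Gamma_S$ lies in $K$.
\end{proof}

By Theorem~\ref{thm:clusters}, this covers every cluster variable and every cluster, so Conjecture~\ref{conj} follows.

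\begin{remark}
The proof also computes the expansions. Take the complete directed graph on three vertices and the cluster $\{Y_1,Y_{12},Y_{123}\}$. Eliminating vertex $1$ gives
\[
 C=\begin{pmatrix}Y_{12}/Y_1&-c\\ -c&d\end{pmatrix},
 \qquad c=1+\frac1{Y_1},\qquad \det C=\frac{Y_{123}}{Y_1}.
\]
Eliminating vertex $2$ gives $d=(Y_{123}+c^2Y_1)/Y_{12}$. Formulas~\eqref{eq:with} and~\eqref{eq:without} then yield
\[
 Y_{13}=Y_1d=\frac{Y_1Y_{123}+(1+Y_1)^2}{Y_{12}},
 \qquad
 Y_{23}=\frac1{Y_1}\Bigl(Y_{123}+\frac{Y_{12}}{Y_1}+d+2c\Bigr).
\]
\end{remark}

\end{document}
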